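\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HOL}{\mathrm{PRED}\omega}
\newcommand{\SOL}{\mathrm{PRED2}_0}
\newcommand{\rd}{\Downarrow}
\newcommand{\transl}[1]{\lceil #1\rceil}

\title{A short consistency proof for\\ higher-order illative combinatory logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short syntactic proof of Czajka's theorem that the
  higher-order illative systems $\I_\omega$ and $\I_\omega^c$ are
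  strongly consistent. Illative derivations are translated, rule by
  rule, into ordinary higher-order logic. The proof needs only the
  Church--Rosser theorem and induction on types and finite
  derivations. The same translation reproves the completeness of
  Czajka's embedding into $\I_0$, and extends it to intuitionistic and
  classical higher-order logic.
\end{abstract}

\section{Introduction}

In illative combinatory logic, formulas and ranges of quantifiers are
terms of the type-free lambda-calculus, and it is left to the inference
rules to decide which terms are meaningful. Every recursive equation has
a solution, including the equation $Y = Y \supset X$ behind Curry's
paradox, so the consistency of such a system is far from evident.

Barendregt, Bunder and Dekkers~\cite{BBD} found consistent illative
systems complete for the universal-implicational fragment of
intuitionistic first-order logic. Czajka~\cite{Cz} introduced the
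higher-order system~$\I_\omega$ and its classical
variant~$\I_\omega^c$, and proved them \emph{strongly consistent}: they
do not derive the term $\Xi H I$, which says that every proposition is
true. His proof builds a model from a full type hierarchy. A reduction
system, a typing relation and a notion of truth are defined together by
transfinite induction, and the reduction systems of all stages are then
shown to commute. The later consistency proofs for stronger
systems~\cite{CzPartial,CzThesis} are also model constructions. We know
of no proof by other means.

Here we prove Czajka's theorem directly. Our starting point is that, in
these systems, \emph{being meaningful can be defined without reference
to being true}. We define by six finitary rules what it means for a
type-free term to be \emph{read} as a simply typed term. Readings are
unique at each type, and they commute with application. It follows that
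if the hypotheses of an illative derivation have readings, then so does
the conclusion, and its reading follows from theirs in ordinary
higher-order logic. The reading of $\Xi H I$ is false, so this term is
not derivable. There are no ordinals and no new reduction rules, and
hence there is no commutation lemma to prove. The whole argument is in
Section~\ref{sec:construction}.

Reading can be made inverse to the usual translation $\transl{-}$ of
formulas into illative terms. In Section~\ref{sec:embedding} this gives
\[
  \Delta \vdash \varphi \quad\text{iff}\quad
  \transl{\Delta}, \Gamma(\Delta,\varphi) \vdash \transl{\varphi},
\]
where $\Gamma(\Delta,\varphi)$ declares the types of constants and
variables. For $\I_0$ and the logic $\SOL$ this is the second result
of~\cite{Cz}. We also obtain it for $\I_\omega$ and $\I_\omega^c$ and
full higher-order logic, which was left open in~\cite[Section~6]{Cz}.

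Several ingredients are borrowed. The plan of describing the derivable
terms syntactically and mapping them back to ordinary formulas is that
of~\cite{BBD}. From~\cite{Cz} we take the type~$\omega$ of arbitrary
terms, the identification of $\sigma\to\omega$ with~$\omega$, and the
relation~$\sim$, from which we remove all dependence on truth. Our
reading relation is a syntactic counterpart of the relation between
terms and canonical terms used there. Lemma~\ref{lem:app} takes the
place of~\cite[Lemma~4.2.12]{Cz}. Its proof is the double induction
known from normalization proofs~\cite{JM} and from hereditary
substitution~\cite{WCPW}.

\section{Preliminaries}

We first recall the traditional systems of logic, in the notation
of~\cite{Cz}.

\begin{definition}
  Fix a set $\B$ of base types, ranged over by $\iota$. \emph{Types} are
  built from $\B$ and the type $o$ of propositions by~$\to$.
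  \emph{Typed terms} $M,N,P$ are built from constants and variables,
  with infinitely many variables of each type, by simply typed
  application and abstraction, and by forming $\varphi\supset\psi$ and
  $\forall x.\varphi$ from \emph{formulas} $\varphi,\psi$, i.e., terms
  of type~$o$. We put $\bot = \forall p.p$, with $p$ of type~$o$, and
  $\top = \bot\supset\bot$.

  The system $\HOL$ has the axiom $\Delta,\varphi\vdash\varphi$, the
  natural deduction rules for $\supset$ and $\forall$, and a rule of
  $\beta\eta$-conversion. The system $\HOL^c$ has in addition the axioms
  $\Delta\vdash((\varphi\supset\bot)\supset\bot)\supset\varphi$. The
  fragment $\SOL$ of $\HOL$ has neither abstraction nor conversion. Its
  types are $\iota_1\to\dots\to\iota_n\to\gamma$ with $n\ge0$ and
  $\gamma\in\B\cup\{o\}$, and its quantifiers range over types in
  $\B\cup\{o\}$.
\end{definition}

\begin{fact}\label{fact:hol}
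  For any base types and constants, $\bot$ is not derivable in $\HOL^c$.
\end{fact}

\begin{proof}
  Interpret $o$ by the two truth values, each base type by a singleton,
  and $\to$ by the full function space. The axioms and rules are sound,
  and $\bot$ is false.
\end{proof}

\section{Illative systems}

In this section we recall the systems $\I_\omega$, $\I_\omega^c$
and~$\I_0$, and state the one fact about the type-free lambda-calculus
that we need.

\begin{definition}
  \emph{Illative terms} $s,t,X,Y$ are the type-free lambda-terms over a
  set of constants which includes $\Xi$, $L$, and $A_\iota$ for
  $\iota\in\B$. We write
  \begin{gather*}
    I=\lambda x.x,\qquad K=\lambda xy.x,\qquad H=\lambda x.L(Kx),\\
    s\supset t=\Xi(Ks)(Kt),\qquad F=\lambda xyf.\,\Xi x(\lambda z.y(fz)).
  \end{gather*}
  The axioms of $\I_\omega$ are $\Gamma,t\vdash t$ and $\Gamma\vdash LH$
  and $\Gamma\vdash LA_\iota$, where $\Gamma$ is a finite set of terms.
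  The rules are the following, where $x\notin FV(\Gamma,t_1,t_2)$.
  \begin{gather*}
    \mathrm{Eq}:\ \frac{\Gamma\vdash t_1\quad t_1=_{\beta\eta}t_2}{\Gamma\vdash t_2}
    \qquad
    H_i:\ \frac{\Gamma\vdash t}{\Gamma\vdash Ht}
    \qquad
    \Xi_e:\ \frac{\Gamma\vdash\Xi t_1t_2\quad\Gamma\vdash t_1t_3}{\Gamma\vdash t_2t_3}
    \\[1ex]
    \Xi_i:\ \frac{\Gamma,t_1x\vdash t_2x\quad\Gamma\vdash Lt_1}{\Gamma\vdash\Xi t_1t_2}
    \qquad
    \Xi_H:\ \frac{\Gamma,t_1x\vdash H(t_2x)\quad\Gamma\vdash Lt_1}{\Gamma\vdash H(\Xi t_1t_2)}
    \\[1ex]
    F_L:\ \frac{\Gamma,t_1x\vdash Lt_2\quad\Gamma\vdash Lt_1}{\Gamma\vdash L(Ft_1t_2)}
  \end{gather*}
  Omitting $F_L$ gives $\I_0$. Adding to $\I_\omega$ the double negation
  axiom
  \[
    \Gamma\vdash\Xi H\bigl(\lambda p.((p\supset\Xi HI)\supset\Xi HI)\supset p\bigr)
  \]
  gives $\I_\omega^c$. In all systems, derivability from an infinite set
  means derivability from a finite subset.
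\end{definition}

Informally, $\Xi XY$ says that every $X$ is a $Y$, the term $LX$ says
that $X$ may be quantified over, and $Ht$ says that $t$ is a
proposition.

From now on, both typed and illative terms are considered up to
$\beta\eta$-conversion, which we write as~$=$. Substitution of $s$ for
$x$ in $t$, written $t[x/s]$, respects conversion. A \emph{fresh}
variable is one chosen outside a suitable finite set, which contains the
free variables of fixed representatives of the terms at hand.

\begin{fact}\label{fact:cr}
  If $h\,s_1\dots s_m=h'\,t_1\dots t_n$, where $h$ and $h'$ are
  variables or constants, then $h$ and $h'$ are the same symbol, $m=n$,
  and $s_i=t_i$ for all~$i$.
\end{fact}

\begin{proof}
  By the Church--Rosser theorem for
  $\beta\eta$-reduction~\cite[Section~3.3]{Bar}, the two sides have a
  common reduct. All reductions take place inside the arguments.
\end{proof}

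\section{The construction}\label{sec:construction}

In this section we translate illative derivations into higher-order
logic and deduce strong consistency.

\subsection{Definitions}

We extend the typed language by one more base type $\omega\notin\B$ and
a constant $*$ of that type. The logic gives them no special treatment.
A type is \emph{pure} if $\omega$ does not occur in it.

We take the variables of the illative language to be those of the typed
language. Thus every variable has a type, although types play no part in
forming or converting illative terms. Illative constants other than
$\Xi$, $L$ and the $A_\iota$ are likewise regarded as typed constants,
of arbitrarily chosen pure types. These constants and the variables are
called \emph{atoms}.

The first definition tells which type of objects a quantifier range
speaks about.

\begin{definition}\label{def:shape}
  Let $\sigma\Rightarrow\tau$ be $\omega$ if $\tau=\omega$, and
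  $\sigma\to\tau$ otherwise. The relation $X\sim\tau$, in words
  \emph{$X$ has shape $\tau$}, is generated by
  \[
    A_\iota\sim\iota,\qquad H\sim o,\qquad Kt\sim\omega,\qquad
    \frac{X\sim\sigma\quad Y\sim\tau}{FXY\sim\sigma\Rightarrow\tau}.
  \]
  Here $t$ is an arbitrary term.
\end{definition}

\begin{definition}\label{def:reading}
  For each type $\tau$ let $Q_\tau=\lambda mn.\forall x.\,mx\supset nx$,
  where $x$ has type $\tau$. The relation $t\rd_\tau M$, between an
  illative term $t$ and a typed term $M$ of type $\tau$, is generated by
  the following rules.
  \begin{gather*}
    (\omega)\ \ t\rd_\omega *
    \qquad
    (\lambda)\ \frac{t\rd_\tau M}{\lambda x.t\rd_{\sigma\to\tau}\lambda x.M}
    \qquad
    (\mathrm{at})\ \frac{t_1\rd_{\sigma_1}M_1\quad\dots\quad t_n\rd_{\sigma_n}M_n}
      {a\,t_1\dots t_n\rd_\gamma a\,M_1\dots M_n}
    \\[1ex]
    (A)\ \frac{t\rd_\iota M}{A_\iota t\rd_o\top}
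    \qquad
    (L)\ \frac{X\sim\tau\quad X\rd_{\tau\to o}M}{LX\rd_o\top}
    \qquad
    (\Xi)\ \frac{X\sim\tau\quad X\rd_{\tau\to o}M\quad Y\rd_{\tau\to o}N}
      {\Xi XY\rd_o Q_\tau MN}
  \end{gather*}
  In $(\lambda)$ the variable $x$ has type $\sigma$. In $(\mathrm{at})$
  the atom $a$ has type $\sigma_1\to\dots\to\sigma_n\to\gamma$, where
  $n\ge0$ and $\gamma\in\B\cup\{o\}$. If $t\rd_\tau M$, we call $M$ a
  \emph{reading} of $t$ and write $t:\tau$.
\end{definition}

The term and the type determine the last rule of a derivation of
$t\rd_\tau M$. It is $(\omega)$ at type $\omega$, and $(\lambda)$ at
function types. At the remaining types Fact~\ref{fact:cr} determines
both the rule and the illative terms in its premises. We use this
without further mention.

\begin{example}\label{ex:basic}
  For a variable $x$ of type $\iota$ we have $x\rd_\iota x$, so
  $A_\iota=\lambda x.A_\iota x\rd_{\iota\to o}\lambda x.\top$. If
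  $t\rd_o\varphi$ and $z$ is a fresh variable of type $\omega$, then
  $Kt\rd_{\omega\to o}\lambda z.\varphi$, so $Ht=L(Kt)\rd_o\top$. Taking
  for $t$ a variable $p$ of type $o$, we get
  $H\rd_{o\to o}\lambda p.\top$. Hence, if $s\rd_o\varphi$ and
  $t\rd_o\psi$, then
  \begin{equation}\label{eq:connectives}
    (s\supset t)\rd_o Q_\omega(\lambda z.\varphi)(\lambda z.\psi),
    \qquad
    \Xi H(\lambda p.s)\rd_o Q_o(\lambda p.\top)(\lambda p.\varphi).
  \end{equation}
  These two readings are equivalent in $\HOL$ to $\varphi\supset\psi$
  and $\forall p.\varphi$, respectively. Therefore $\Xi HI$ has a
  reading equivalent to $\bot$, and the double negation axiom has a
  reading equivalent to
  $\forall p.((p\supset\bot)\supset\bot)\supset p$.
\end{example}

\subsection{Correctness proof}

We show that shapes and readings are unique, that readings obey the
rules of simple typing, and then that they turn illative derivations
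into ordinary ones.

\begin{lemma}\label{lem:shape}
  Shapes are preserved by substitution, and a term has at most one
  shape.
\end{lemma}

\begin{proof}
  The first claim holds because $A_\iota$, $H$, $K$ and $F$ are closed.

  Next we show that $Kt\sim\tau$ implies $\tau=\omega$, by induction on
  the derivation. The term $Kt$ gives the same result on all arguments.
  By Fact~\ref{fact:cr}, neither $A_\iota$ nor $H$ does. Suppose the
  last rule is the one for $F$, with $Kt=FXY$. Then
  $t=FXY(Ks)=\Xi X(K(Ys))$ for all $s$, so by Fact~\ref{fact:cr} the
  term $Ys$ does not depend on~$s$. Hence $Y=\lambda z.Yz=K(YI)$. By the
  inductive hypothesis the premise assigns $\omega$ to $Y$, so
  $\tau=\omega$.

  It remains to compare two derivations neither of which ends with the
  rule for $K$. Applied to $I$, the terms $A_\iota$, $H$ and $FXY$ give
  $A_\iota I$, $L(KI)$ and $\Xi XY$. So by Fact~\ref{fact:cr} both
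  derivations end with the same rule, with the same $\iota$ or the same
  $X$ and $Y$. We conclude by induction.
\end{proof}

\begin{lemma}\label{lem:fresh}
  Let $y$ be a fresh variable of type $\sigma$. If
  $t\rd_{\sigma\to\tau}M$, then $ty\rd_\tau My$ by a derivation of
  smaller height. Conversely, if $ty\rd_\tau N$, then
  $t\rd_{\sigma\to\tau}\lambda y.N$.
\end{lemma}

\begin{proof}
  In the first claim we have $t=\lambda x.t'$ and $M=\lambda x.M'$, and
  the premise is $t'\rd_\tau M'$. Let $y$ be free in neither $t'$
  nor~$M'$. Exchanging $x$ and $y$ throughout the derivation of the
  premise gives a derivation of $t'[x/y]\rd_\tau M'[x/y]$, that is, of
  $ty\rd_\tau My$. The second claim is rule $(\lambda)$, since
  $t=\lambda y.ty$ whenever $y\notin FV(t)$.
\end{proof}

\begin{lemma}\label{lem:unique}
  If $t\rd_\tau M$ and $t\rd_\tau N$, then $M=N$.
\end{lemma}

\begin{proof}
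  Induction on the height of the first derivation. Both derivations end
  with the same rule. For $(\omega)$, $(A)$ and $(L)$ there is nothing
  to prove. For $(\lambda)$, Lemma~\ref{lem:fresh} and the inductive
  hypothesis give $My=Ny$ for a fresh $y$, so $M=N$. For $(\mathrm{at})$
  and $(\Xi)$, the premises of the two derivations read the same terms
  at the same types, in the case of $(\Xi)$ by Lemma~\ref{lem:shape}. So
  the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:app}
  Suppose $s\rd_\sigma P$.
  \begin{enumerate}
  \item If $t\rd_\tau M$ and $x$ has type $\sigma$, then
    $t[x/s]\rd_\tau M[x/P]$.
  \item If $t\rd_{\sigma\to\tau}M$, then $ts\rd_\tau MP$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Induction on $\sigma$. Claim~(2) follows by applying~(1) to
  $ty\rd_\tau My$, with $y$ fresh. We prove~(1) by a side induction on
  the height of the derivation of $t\rd_\tau M$.

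  Suppose the last rule is $(\mathrm{at})$ with head $x$. Then
  $\sigma=\sigma_1\to\dots\to\sigma_n\to\gamma$, and the side inductive
  hypothesis gives $t_i[x/s]\rd_{\sigma_i}M_i[x/P]$. Starting from
  $s\rd_\sigma P$ and using~(2) for the smaller types
  $\sigma_1,\dots,\sigma_n$ in turn, we obtain, as required,
  \[
    s\;t_1[x/s]\dots t_n[x/s]\ \rd_\gamma\ P\;M_1[x/P]\dots M_n[x/P].
  \]

  If the last rule is $(\lambda)$, apply the side inductive hypothesis
  to $ty\rd My$ for a fresh $y$, and then use the second half of
  Lemma~\ref{lem:fresh}. In every other case, apply the side inductive
  hypothesis to the premises and use the same rule again. This is
  possible because shapes are preserved by substitution and the terms
  $*$, $\top$ and $Q_\tau$ are closed.
\end{proof}

\begin{lemma}\label{lem:atoms}
  If $a$ is an atom of type $\tau$, then $a:\tau$. If moreover $\tau$ is
  pure, then $a\rd_\tau a$.
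\end{lemma}

\begin{proof}
  We prove a more general claim by induction on $\tau$: if $a$ has type
  $\sigma_1\to\dots\to\sigma_n\to\tau$ and $t_i\rd_{\sigma_i}M_i$ for
  all~$i$, then $a\vec t:\tau$, with the reading $a\vec M$ when $\tau$
  is pure. If $\tau$ is not a function type, use $(\omega)$ or
  $(\mathrm{at})$. If $\tau=\tau_1\to\tau_2$, take a fresh $y$ of type
  $\tau_1$. The inductive hypothesis gives first $y:\tau_1$ and then
  $a\vec t\,y:\tau_2$, with the readings $y$ and $a\vec My$ when $\tau$
  is pure. Now apply Lemma~\ref{lem:fresh}.
\end{proof}

\begin{lemma}\label{lem:range}
  If $X\sim\tau$ and $Xs:o$, then $s:\tau$.
\end{lemma}

\begin{proof}
  Induction on the derivation of $X\sim\tau$. The claim is trivial if
  $\tau=\omega$. If $X=A_\iota$, then $s:\iota$ is the premise of
  rule~$(A)$. If $X=H$, then $L(Ks):o$. The only shape of $Ks$ is
  $\omega$, so $Ks:\omega\to o$, and $s:o$ by Lemma~\ref{lem:fresh}.

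  Finally, let $X=FX_1X_2$ with $X_i\sim\tau_i$ and
  $\tau=\tau_1\to\tau_2$. Then $\Xi X_1(\lambda z.X_2(sz)):o$. The only
  shape of $X_1$ is $\tau_1$, so $\lambda z.X_2(sz):\tau_1\to o$. Hence
  $X_2(sy):o$ for a fresh $y$ of type~$\tau_1$. The inductive hypothesis
  gives $sy:\tau_2$, so $s:\tau$ by Lemma~\ref{lem:fresh}.
\end{proof}

For a finite set of formulas $\Delta$, we write $\Delta\Vdash t$ if
$t\rd_o\varphi$ and $\Delta\vdash\varphi$ for some $\varphi$. Here
$\vdash$ refers to $\HOL$ when we consider $\I_\omega$, and to $\HOL^c$
when we consider $\I_\omega^c$. We record two obvious properties
of~$Q_\sigma$. Suppose $X\sim\sigma$, $X\rd_{\sigma\to o}M$ and
$Y\rd_{\sigma\to o}N$.
\begin{itemize}
\item[$(Q_e)$] If $s\rd_\sigma P$, then $Q_\sigma MN,\,MP\vdash NP$.
\item[$(Q_i)$] If $\Delta,My\vdash Ny$ and $y\notin FV(\Delta,M,N)$,
  then $\Delta\vdash Q_\sigma MN$.
\end{itemize}

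\begin{lemma}\label{lem:main}
  Let $\Gamma\vdash t$ in $\I_\omega$ or $\I_\omega^c$, and let $\theta$
  be any substitution of illative terms for variables. If
  $\Delta\Vdash s\theta$ for all $s\in\Gamma$, then
  $\Delta\Vdash t\theta$.
\end{lemma}

\begin{proof}
  Induction on the derivation, for all $\Delta$ and $\theta$ at once.
  The axiom $\Gamma,t\vdash t$ and rule Eq are trivial. The other axioms
  and rule $H_i$ follow from Example~\ref{ex:basic} and rule~$(L)$. In
  the remaining cases put $X=t_1\theta$ and $Y=t_2\theta$.

  For $\Xi_e$ put also $s=t_3\theta$. Since $\Delta\Vdash\Xi XY$, we
  have $X\sim\sigma$, $X\rd_{\sigma\to o}M$, $Y\rd_{\sigma\to o}N$ and
  $\Delta\vdash Q_\sigma MN$, for some $\sigma,M,N$. Since
  $\Delta\Vdash Xs$, Lemma~\ref{lem:range} gives a $P$ with
  $s\rd_\sigma P$. By Lemma~\ref{lem:app} we have $Xs\rd_o MP$ and
  $Ys\rd_o NP$. Now $\Delta\vdash MP$ by Lemma~\ref{lem:unique}, so
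  $\Delta\vdash NP$ by $(Q_e)$. Thus $\Delta\Vdash Ys$.

  The other three rules share the premise $\Gamma\vdash Lt_1$. It yields
  $\Delta\Vdash LX$, so $X\sim\sigma$ and $X\rd_{\sigma\to o}M$ for some
  $\sigma,M$. Take a fresh $y$ of type $\sigma$ and let
  $\Delta'=\Delta\cup\{My\}$. Then $\Delta'\Vdash Xy$ by
  Lemma~\ref{lem:fresh}. As $x\notin FV(\Gamma,t_1,t_2)$, the inductive
  hypothesis applies to the first premise, with $\Delta'$, and with
  $\theta$ changed to send $x$ to $y$.
  \begin{itemize}
  \item For $\Xi_i$ it gives $Yy\rd_o\psi$ with $\Delta,My\vdash\psi$.
    Then $Y\rd_{\sigma\to o}\lambda y.\psi$, and $\Delta\Vdash\Xi XY$ by
    $(\Xi)$ and~$(Q_i)$.
  \item For $\Xi_H$ it gives $H(Yy):o$, so $Yy:o$ by
    Lemma~\ref{lem:range}. Then $Y:\sigma\to o$, hence $\Xi XY:o$, and
    $H(\Xi XY)\rd_o\top$.
  \item For $F_L$ it gives $LY:o$, so $Y\sim\tau$ and $Y:\tau\to o$ for
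    some $\tau$. Thus $FXY\sim\sigma\Rightarrow\tau$. Take a fresh $f$
    of type $\sigma\Rightarrow\tau$. Then $fy:\tau$, by rule $(\omega)$
    if $\tau=\omega$, and by Lemmas~\ref{lem:atoms} and~\ref{lem:app}
    otherwise. So $Y(fy):o$ by Lemma~\ref{lem:app}. Rules $(\lambda)$,
    $(\Xi)$ and $(\lambda)$ now give
    \[
      FXY=\lambda f.\,\Xi X(\lambda y.Y(fy))\ :\ (\sigma\Rightarrow\tau)\to o,
    \]
    and therefore $L(FXY)\rd_o\top$.\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}[Czajka~\cite{Cz}]\label{thm:consistent}
  Neither $\I_\omega^c$ nor $\I_\omega$ derives $\Xi HI$. That is, both
  systems are strongly consistent.
\end{theorem}

\begin{proof}
  If $\vdash\Xi HI$, then by Lemma~\ref{lem:main} some reading of
  $\Xi HI$ is provable in $\HOL^c$. By Lemma~\ref{lem:unique} and
  Example~\ref{ex:basic} this reading is equivalent to $\bot$,
  contradicting Fact~\ref{fact:hol}.
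\end{proof}

\section{The embedding}\label{sec:embedding}

The consistency proof is now finished. In this section we show that it
also yields the completeness of the embeddings of $\SOL$, $\HOL$ and
$\HOL^c$ into $\I_0$, $\I_\omega$ and $\I_\omega^c$, respectively. The
logics being embedded do not contain $\omega$ or~$*$.

\begin{definition}[\cite{BBD,Cz}]
  Put $A_o=H$ and $A_{\sigma\to\tau}=FA_\sigma A_\tau$. The translation
  $\transl{-}$ fixes variables and constants, commutes with application,
  abstraction and $\supset$, and sends $\forall x.\varphi$ to
  $\Xi A_\tau(\lambda x.\transl{\varphi})$, where $\tau$ is the type
  of~$x$. The \emph{declaration} of an atom $a$ of type $\tau$ is the
  term $A_\tau a$. The set $\Gamma(\Delta)$ consists of the terms
  $LA_\iota$ and the declarations of all constants, of the free
  variables of~$\Delta$, and of one further variable $y_\iota$ of each
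  type $\iota\in\B$.
\end{definition}

Soundness is routine, and we argue as in~\cite{Cz}.

\begin{theorem}
  For each of the three embeddings, $\Delta\vdash\varphi$ implies
  $\transl{\Delta},\Gamma(\Delta,\varphi)\vdash\transl{\varphi}$.
\end{theorem}

\begin{proof}
  The translation respects substitution and conversion. Substitution,
  weakening and cut are admissible in the illative systems, by induction
  on derivations. We have $\vdash LA_\tau$ for every type $\tau$ of a
  bound variable, by the axioms and, in the higher-order cases,
  by~$F_L$. If $M$ has type $\tau$, then $A_\tau\transl{M}$ follows from
  the declarations of the constants and free variables of $M$. This is
  shown by induction on $M$, using $\Xi_e$ for application, $\Xi_i$ for
  abstraction, and $\Xi_H$ for $\supset$ and~$\forall$.

  By induction on the derivation of $\Delta\vdash\varphi$, the term
  $\transl{\varphi}$ now follows from $\transl{\Delta}$ and finitely
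  many declarations: use $\Xi_i$ for introductions, $\Xi_e$ for
  eliminations and for instantiating the double negation axiom, and Eq
  for conversion. It remains to remove the declarations of variables not
  free in $\Delta,\varphi$. For each type $\tau$ of the logic there is a
  $t_\tau$ with $\Gamma(\Delta,\varphi)\vdash A_\tau t_\tau$, namely
  $t_\iota=y_\iota$, $t_o=LH$ and $t_{\sigma\to\tau}=Kt_\tau$.
  Substitute these terms for the unwanted variables and apply cut.
\end{proof}

For completeness we want the reading of $\transl{\varphi}$ to be exactly
$\varphi$. So we change Definition~\ref{def:reading} by putting
\[
  Q_\omega=\lambda mn.\,(m\,{*})\supset(n\,{*}),\qquad
  Q_\tau=\lambda mn.\forall x.\,nx\quad\text{for pure }\tau,
\]
and leaving the other $Q_\tau$ as they were.
Lemmas~\ref{lem:shape}--\ref{lem:range} use only that the $Q_\tau$ are
closed, so they still hold. So does Example~\ref{ex:basic}, because the
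readings in~\eqref{eq:connectives} are now equal to
$\varphi\supset\psi$ and $\forall p.\varphi$.

\begin{lemma}\label{lem:pure}
  Let $\tau$ be pure.
  \begin{enumerate}
  \item $X\sim\tau$ iff $X=A_\tau$.
  \item If $s:\tau$, then $\emptyset\Vdash A_\tau s$. Moreover,
    $A_\tau:\tau\to o$.
  \item $\transl{M}\rd_\tau M$ for every term $M$ of type $\tau$ in the
    language without $\omega$ and $*$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Claims (1) and (2) are proved by induction on $\tau$. For~(1), note
  that $\tau_1\Rightarrow\tau_2$ is pure only if $\tau_1$ and $\tau_2$
  are, and then it equals $\tau_1\to\tau_2$.

  The second half of~(2) follows from the first, by
  Lemmas~\ref{lem:atoms} and~\ref{lem:fresh}. In the first half, if
  $\tau\in\B\cup\{o\}$ then $A_\tau s\rd_o\top$. Let
  $\tau=\tau_1\to\tau_2$ and take a fresh $y$ of type $\tau_1$. Then
  $A_\tau s=\Xi A_{\tau_1}(\lambda y.A_{\tau_2}(sy))$ and $sy:\tau_2$.
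  By the inductive hypothesis $A_{\tau_1}:\tau_1\to o$, and
  $A_{\tau_2}(sy)$ has a provable reading $\psi$. So $A_\tau s$ has the
  provable reading $\forall y.\psi$.

  Claim~(3) is proved by induction on $M$. Use Lemma~\ref{lem:atoms} for
  atoms, Lemma~\ref{lem:app} for application, $(\lambda)$ for
  abstraction, formula~\eqref{eq:connectives} for $\supset$, and $(\Xi)$
  with claims~(1) and~(2) for~$\forall$.
\end{proof}

\begin{theorem}\label{thm:complete}
  For each of the three embeddings,
  $\transl{\Delta},\Gamma(\Delta,\varphi)\vdash\transl{\varphi}$ implies
  $\Delta\vdash\varphi$.
\end{theorem}

\begin{proof}
  We begin with the higher-order systems. To see that
  Lemma~\ref{lem:main} still holds, we check $(Q_e)$ and $(Q_i)$ for the
  new $Q_\sigma$. If $\sigma=\omega$, then $(Q_e)$ holds because $P=*$,
  and $(Q_i)$ follows by substituting $*$ for $y$. If $\sigma$ is pure,
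  then $(Q_e)$ is $\forall$-elimination. In this case $X=A_\sigma$ and
  $Xy\rd_o My$, so $My$ is provable by Lemmas~\ref{lem:pure}
  and~\ref{lem:unique}. Hence $(Q_i)$ follows by
  $\forall$-introduction.

  Let $\Delta_0$ be a finite subset of $\Delta$ whose translations
  suffice for the given derivation. By Lemmas~\ref{lem:atoms}
  and~\ref{lem:pure} we have $\Delta_0\Vdash s$ for all $s$ in
  $\transl{\Delta_0}\cup\Gamma(\Delta,\varphi)$. Lemma~\ref{lem:main},
  with the identity substitution, gives
  $\Delta_0\Vdash\transl{\varphi}$. The only reading of
  $\transl{\varphi}$ at type $o$ is $\varphi$, so
  $\Delta_0\vdash\varphi$ in the logic extended by $\omega$ and~$*$. In
  this derivation replace $\omega$ by $o$, the constant $*$ by $\bot$,
  and the variables of impure types by distinct new variables. The
  result is a derivation in the original logic.

  For $\I_0$, drop the rule for $F$ from Definition~\ref{def:shape}, and
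  allow in $(\mathrm{at})$ only atoms whose types are types of $\SOL$.
  Lemmas~\ref{lem:shape}--\ref{lem:range} keep their proofs, with
  Lemma~\ref{lem:atoms} restricted to these atoms. Now every reading at
  a type in $\B\cup\{o\}$ is a term of $\SOL$, by induction on the
  height of its derivation. Only rule $(\Xi)$ needs comment. There
  $\tau\in\B\cup\{o,\omega\}$, and by Lemma~\ref{lem:fresh} and the
  inductive hypothesis $M=\lambda y.\chi$ and $N=\lambda y.\psi$ for
  formulas $\chi,\psi$ of $\SOL$. If $\tau\ne\omega$, the reading is
  $\forall y.\psi$. If $\tau=\omega$, then $y$ cannot occur in $\chi$ or
  $\psi$, so the reading is $\chi\supset\psi$.

  Terms of $\SOL$ are normal forms, so distinct ones are not
  convertible. We may therefore define $\Vdash$ by derivability in
  $\SOL$. By the above description of the readings, $(Q_e)$ and $(Q_i)$
  follow from the rules of $\SOL$, since $\chi=\top$ when
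  $\tau\ne\omega$. So Lemma~\ref{lem:main} holds for $\I_0$, the case of
  $F_L$ being absent. The proofs of claims~(2) and~(3) of
  Lemma~\ref{lem:pure} remain valid for the types and terms of $\SOL$,
  where they need $A_\tau\sim\tau$ only for $\tau\in\B\cup\{o\}$. As
  before we obtain $\Delta_0\Vdash\transl{\varphi}$, which now means
  that $\Delta_0\vdash\varphi$ in $\SOL$.
\end{proof}

\section{Remarks and open problems}

\begin{remark}
  Section~\ref{sec:construction} also provides a model. Take the
  illative terms modulo conversion as the combinatory algebra, take the
  finite sets of formulas ordered by inclusion as the states, and let
  $t$ be true at $\Delta$ when $\Delta\Vdash t$. The cases in the proof
  of Lemma~\ref{lem:main} verify the conditions on an illative Kripke
  model in~\cite[Definition~3.4]{Cz}. The model is classical when
  $\Vdash$ refers to $\HOL^c$, and $\Xi HI$ fails at the empty state.
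  Unlike the model of~\cite[Section~4]{Cz}, it has many states.

  This difference explains why the proof is short. With a single state,
  rule $\Xi_H$ makes $s\supset t$ a proposition for \emph{every} $t$ as
  soon as $s$ is false. Being a proposition then depends on truth, and
  the two notions have to be defined together. In our setting any
  formula may be added to $\Delta$, even an absurd one, and doing so
  creates no new readings.
\end{remark}

\begin{remark}
  For the same reason, the method does not apply as it stands to systems
  in which falsity implies arbitrary terms, such as the system $\I_s$
  of~\cite{CzPartial}. We do not know whether readings relative to
  hypotheses would prove the conservativity of $\I_s$ over higher-order
  logic, which is conjectured there. Nor do we address the question
  from~\cite{BBD} of embedding full second-order predicate logic into
  $\I_0$.
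\end{remark}

\end{document}
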